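\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Online Multi-Level Aggregation with Nonlinear Maximum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multi-level aggregation in which a batch pays its service cost plus a function $f$ of its longest waiting time.
For linear $f$, the optimal competitive ratios are known to be $2$ for deterministic algorithms and $e/(e-1)$ for randomized ones.
We show that these constants are the first terms of two sharp sequences.
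Over concave functions with $m$ linear pieces, the optimal ratios are exactly $2m$ and $\rho_m$, where $\rho_0=0$ and $\rho_{m+1}=\rho_m+(\rho_m-1)/(e^{\rho_m-1}-1)$.
This holds on every tree with a positive edge weight, and more generally for submodular service costs.
For arbitrary nondecreasing delay functions and subadditive costs, we determine the optimal deterministic ratio of each $f$ up to an absolute constant factor.
It is bounded for convex $f$.
For inputs with $N$ requests, we also give an $O(\log\log N)$-competitive randomized algorithm and a matching lower bound.
\end{abstract}

\section{Introduction}

A server that postpones its work can handle more requests at once, at the price of keeping them waiting.
In multi-level aggregation (MLA)~\cite{mla}, the savings are described by a weighted rooted tree: a set of requests costs the total weight of the edges on their root paths.
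Lu, Ren, Liu, and Tang~\cite{source} introduced the version MLA-MD, in which each batch is also charged its maximum waiting time.
They proved that the optimal deterministic and randomized ratios are $2$ and $e/(e-1)$, on trees and for submodular costs.
Lu, Ren, and Liu~\cite{subadd} then obtained the same constants for subadditive costs.

Both results require the charge to be linear in the waiting time, and the extension to other delay functions is posed as a question in~\cite{source}.
We answer it for functions of the maximum waiting time.
A batch $B$ served at time $t$ now costs
\[
\kappa(B)+f\Bigl(\max_{q\in B}(t-a_q)\Bigr),
\]
where $\kappa$ is the service cost, $a_q$ is the arrival time of request $q$, and $f$ is a \emph{delay function}: it is nondecreasing and unbounded, with $f(0)=f(0^+)=0$.
The value $+\infty$ is allowed.

\paragraph{Our results.}
Call $f$ an \emph{$m$-piece function} if
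\begin{equation}\label{eq:pieces}
f(x)=\min_{1\le i\le m}(b_i+r_ix),\qquad 0=b_1<\dots<b_m,\quad r_1>\dots>r_m>0.
\end{equation}
Define
\begin{equation}\label{eq:rho}
\rho_0=0,\qquad \rho_{i}=\rho_{i-1}+\frac{\rho_{i-1}-1}{e^{\rho_{i-1}-1}-1}.
\end{equation}
Then $\rho_1=e/(e-1)$, $\rho_2\approx2.319$, $\rho_3\approx2.800$, and $\rho_m=\ln m+\ln\ln m+1+o(1)$.

\begin{theorem}\label{thm:exact}
For $m$-piece functions, the following statements hold.
\begin{enumerate}
\item[(i)] For subadditive costs, there is a deterministic $2m$-competitive algorithm.
\item[(ii)] For submodular costs, there is a randomized $\rho_m$-competitive algorithm.
For subadditive costs, ratio $\rho_1$ is achievable when $m=1$, and ratio $\rho_m+1$ is achievable for every $m$.
\item[(iii)] Neither $2m$ nor $\rho_m$ can be replaced by a smaller constant valid for all $m$-piece functions, even if all requests arrive at one node of positive cost.
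\end{enumerate}
\end{theorem}

The case $m=1$ gives the optimal ratios of~\cite{source,subadd}.
To treat a general $f$, let $\ell_k$, for $k\in\mathbb Z$, be the least number of the form $2^j$, $j\in\mathbb Z$, with $f(\ell_k)>2^k$.
We call $\sigma_k=2^k/\ell_k$ the \emph{rate} of level $k$, and set
\begin{equation}\label{eq:gamma}
\Gamma(f)=\sup_{k\in\mathbb Z}\ \Bigl|\Bigl\{\min_{k\le i\le j}\sigma_i: j\ge k\Bigr\}\Bigr|\in\{1,2,\dots,\infty\}.
\end{equation}
Thus $\Gamma(f)$ counts how often the average price of waiting can reach a new low as the budget keeps doubling.

\begin{theorem}\label{thm:general}
Let $f$ be any delay function, let $N$ be the number of requests, and put $\gamma=\min\{\Gamma(f),\log_2(2N)\}$.
\begin{enumerate}
\item[(i)] For subadditive costs, there are a deterministic $O(\gamma)$-competitive algorithm and a randomized $O(\log(2\gamma))$-competitive algorithm.
The hidden constants are absolute, and neither algorithm knows $N$.
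\item[(ii)] For each $f$, the supremum over rooted trees of the optimal deterministic ratio is $\Theta(\Gamma(f))$.
In particular, it is finite if and only if $\Gamma(f)$ is finite.
\item[(iii)] For each $G\ge3$, the optimal randomized ratio over the functions with $\Gamma(f)\le G$ is $\Theta(\log G)$.
For $f(x)=\log_2(1+x)$, it is $\Theta(\log\log N)$ on inputs with at most $N$ requests.
\end{enumerate}
\end{theorem}

A convex $f$ satisfies $f(2x)\ge2f(x)$, so $\ell_{k+1}\le2\ell_k$ and $\Gamma(f)=1$.
Hence $f(x)=x^p$ admits a constant ratio for all $p\ge1$.
For every fixed $0<p<1$, in contrast, the optimal deterministic ratio is $\Theta(\log N)$.

\paragraph{Our techniques.}
We give each request a weight, equal to the increase it causes in an offline dynamic program.
A batch's service cost is at most its own weight plus a term depending on the weight that arrived shortly before it.
The deterministic algorithm feeds the weights into one queue per piece of $f$, and serves only when this extra term vanishes.

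The randomized algorithm keeps a family of virtual batches for each piece.
A new request enters all families at the same price, and one independent threshold per piece decides which virtual batches postpone the real service.
A piece is charged only when no later piece covers the request.
This discount produces the recurrence~\eqref{eq:rho}.

For general $f$, we buy permits that fix the service frequency for a limited time.
A constant fraction of each price can be charged to requests that pay for only $O(\Gamma(f))$ different rates.
Random thresholds reduce the loss to a logarithm.

\paragraph{Related work.}
\emph{Linear maximum delay.}
The one-node problem is the maximum-delay TCP acknowledgment problem of Dooly, Goldman, and Scott~\cite{dooly}.
Our dynamic program and uncrossing step follow~\cite{dooly,source}.
The integral of layer costs in Section~\ref{sec:rand} is used for linear delay by the Height algorithm of~\cite{subadd}.
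What we add there is a way to couple several such processes without loss.
Capacity constraints, the other question raised in~\cite{source}, are studied in~\cite{cap}.

\emph{Nonlinear delays and permits.}
For a fixed service cost, Bhore, Paw{\l}owski, and Umboh~\cite{bhore} proved that the deterministic ratio over all monotone batch delay costs is $\Theta(\log N)$.
Their delay class is wider than ours.
Like our algorithm in Section~\ref{sec:ext}, theirs takes its budgets from the offline program.
Their lower bound uses Meyerson's parking permit problem~\cite{meyerson}, and three of our lower bounds also adapt his adversaries.
For $K$ permit types, Coester and Turoczy~\cite{ct} showed that the deterministic ratio is $K$ and the randomized ratio is $\ln K+\ln\ln K+O(1)$.
Their randomized lower bound obeys the same recurrence as $\rho_m-1$, with a different initial value.
This recurrence, and the associated exponential distributions, also occur in two-state unfair task systems~\cite{bkrs,seiden}.
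Our use of geometric thresholds is in the spirit of the random radii of Linial and Saks~\cite{ls}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:off} introduces the weights.
Sections~\ref{sec:det} and~\ref{sec:rand} give the upper bounds for $m$-piece functions.
Section~\ref{sec:ext} treats general delay functions, and Section~\ref{sec:concl} lists what remains open.
All lower bounds are in Appendix~\ref{app:lower}.

\section{Preliminaries}\label{sec:prelim}

The requests are numbered $1,\dots,N$ so that $a_1\le\dots\le a_N$.
A \emph{block} $[p,j]$ is a set of consecutively numbered requests.
The service cost $\kappa$ is a finite, monotone set function with $\kappa(\varnothing)=0$.
It is always \emph{subadditive}: $\kappa(A\cup B)\le\kappa(A)+\kappa(B)$.
It is \emph{submodular} if, in addition, $\kappa(B\cup\{q\})-\kappa(B)\le\kappa(A\cup\{q\})-\kappa(A)$ whenever $A\subseteq B$.
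The cost function of a rooted tree is submodular.

A service may clear any nonempty set of pending requests, and all requests must be served in finite time.
Thus $\OPT$ is the minimum of $\sum_B(\kappa(B)+f(\operatorname{span}B))$ over all partitions of the input, where $\operatorname{span}B$ is the time between the first and last arrivals of $B$.
An online algorithm knows $f$ and can evaluate $\kappa$ on revealed requests.
It is not told when the input ends.
Competitive ratios have no additive term, and adversaries are oblivious.

Requests with $\kappa(\{q\})=0$ can be served for free on arrival, so we assume there are none.
A \emph{full service} clears all pending requests.
Our algorithms, and the offline schedules in our lower bounds, use only full services.
Our results therefore also hold under the convention of~\cite{source} that a service must clear every pending request in its subtree.
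We write $x_+=\max\{x,0\}$.

\section{Offline Algorithm and Request Weights}\label{sec:off}

\subsection{Algorithm Description}

Let $W(0)=0$ and
\begin{equation}\label{eq:dp}
W(j)=\min_{1\le p\le j}\bigl\{W(p-1)+\kappa[p,j]+f(a_j-a_p)\bigr\},
\end{equation}
and let $p(j)$ be a minimizing index.
This is the cheapest way to partition $[1,j]$ into blocks, and it can be computed when request $j$ arrives.
The \emph{weight} of request $j$ is $y_j=W(j)-W(j-1)$.
It is nonnegative, because deleting the last request does not raise the cost of a partition.
We write $y(A)$ for the total weight of a set, and $W=W(N)$.
Finally, put
\begin{equation}\label{eq:tight}
c_q=y[p(q),q]=\kappa[p(q),q]+f(a_q-a_{p(q)})>0.
\end{equation}

\paragraph{Example.}
Take $f(x)=\min\{x,1+x/4\}$ and three requests at a node of cost $1$, arriving at times $0$, $3/2$, and $3$.
Their weights are $1$, $1$, and $3/4$.
The optimum serves them together for $11/4$.

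\subsection{Analysis}

We first compare $W$ with the unrestricted optimum.

\begin{proposition}\label{prop:W}
For every delay function, $W\le2\OPT$.
For $m$-piece functions, $W=\OPT$.
\end{proposition}

\begin{proof}
Fix an optimal partition.
The \emph{range} of a batch is the smallest block containing it.
An $m$-piece function is subadditive, so merging two batches with intersecting ranges does not increase the cost.
When no merge is possible, all batches are blocks.
This proves the second claim.

For general $f$, form blocks from left to right.
Let $p$ be the first unassigned request.
Among the batches whose range contains $p$, choose the one with the largest last request $j$, and form $[p,j]$.
Each block has span at most that of its chosen batch, and the chosen batches are distinct.
So the total delay cost does not increase.
If a batch begins in $[p,j]$ and ends later, its range contains $j+1$, so it ends within the next block.
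Each batch thus meets at most two blocks.
By subadditivity, the service cost at most doubles.
\end{proof}

The next lemma bounds the service cost of any block in terms of weights.

\begin{lemma}\label{lem:block}
Every block $[s,j]$ contains a request $q$ such that $p=p(q)\le s$ and
\[
\kappa[s,j]\le y[s,j]+y[p,s-1]-f(a_s-a_p)\le y[s,j]+c_q.
\]
\end{lemma}

\begin{proof}
Follow the minimizing indices backward from $j$ to obtain a partition of $[1,j]$.
Let $[p,q]$ be its block containing $s$.
By~\eqref{eq:tight}, each later block has service cost at most its weight, and $\kappa[p,q]\le y[p,q]-f(a_s-a_p)$.
Adding these bounds gives the first inequality.
The second holds because $y[p,s-1]\le c_q$.
\end{proof}

\section{Online Deterministic Algorithm for Concave Delay}\label{sec:det}

In this section and the next, $f$ has the form~\eqref{eq:pieces}.
Arrivals at a given time are processed before any service at that time.

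\subsection{Algorithm Description}

For each piece $i$, keep a number $Q_i$, initially zero, which we call its \emph{queue}.
It increases by $y_q$ when request $q$ arrives, and decreases at rate $r_i$ while positive.
Piece $i$ becomes \emph{active} when $Q_i$ exceeds $b_i$, and stays active until $Q_i$ returns to zero.
The algorithm \emph{Queue-Timer} performs a full service whenever requests are pending and no piece is active.

\paragraph{Example.}
In the example above, the first request activates only piece $1$ and is served at time $1$.
The second raises $Q_2$ to $13/8$, and the third raises it to $2$.
These two requests are served at time $11$.
The total cost is $51/8$.

\subsection{Analysis}

\begin{lemma}\label{lem:safe}
If $Q_i\le b_i$ for all $i$ just before request $s$ is processed, then $\kappa[s,j]\le y[s,j]$ for all $j\ge s$.
\end{lemma}

\begin{proof}
For $p\le s$, the weight of $[p,s-1]$ either has drained from queue $i$ or is still in it.
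Hence $y[p,s-1]\le r_i(a_s-a_p)+b_i$ for every $i$, that is, $y[p,s-1]\le f(a_s-a_p)$.
Now apply Lemma~\ref{lem:block}.
\end{proof}

\begin{theorem}\label{thm:det}
Queue-Timer is $2m$-competitive for subadditive costs.
\end{theorem}

\begin{proof}
No piece is active just before the first request of a batch.
By Lemma~\ref{lem:safe}, the total service cost is at most $W$.

Each active period of a piece lies in the waiting interval of one batch, and these periods cover the waiting intervals of positive length.
Since $f$ is subadditive, it suffices to charge $b_i+r_iL$ to each active period of piece $i$ with length $L$.
During this period the queue drains exactly $r_iL$.
It starts above $b_i$ and ends at zero, so $b_i\le r_iL$.
Each queue drains $W$ in total.
Thus every piece is charged at most $2W$, and piece $1$ at most $W$ because $b_1=0$.
Altogether,
\[
\ALG\le W+W+2(m-1)W=2m\OPT.\qedhere
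\]
\end{proof}

\section{Online Randomized Algorithm for Concave Delay}\label{sec:rand}

Before the input starts, draw independent thresholds $\Theta_1,\dots,\Theta_m\in(0,1)$ with distribution functions
\[
\varphi_i(u)=\frac{e^{(\rho_{i-1}-1)u}-1}{e^{\rho_{i-1}-1}-1},\qquad 0\le u\le1.
\]
For $1<u\le\infty$, set $\varphi_i(u)=1$ and $\varphi_i'(u)=0$.
Then
\begin{equation}\label{eq:ode}
\varphi_i'(u)+\varphi_i(u)+\rho_{i-1}\bigl(1-\varphi_i(u)\bigr)\le\rho_i.
\end{equation}
Indeed, differentiation and~\eqref{eq:rho} give equality on $[0,1]$, and $\rho_i>1$ handles $u>1$.

To see the growth of $\rho_m$, put $w_m=e^{\rho_m-1}$.
The recurrence is increasing and has no fixed point, so $w_m\to\infty$ and $w_{m+1}-w_m=(1+o(1))\ln w_m$.
The increments of $w_m/\ln w_m$ therefore tend to $1$.
Hence $w_m\sim m\ln m$, as claimed in the introduction.

\subsection{Algorithm Description}

Set $\kappa_i(A)=b_i+\kappa(A)$ for nonempty $A$, and $\kappa_i(\varnothing)=0$.
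For each piece $i$ and each $u\in[0,1)$, we keep a set of requests $A_i(u)$, called a \emph{layer}.
All layers start empty, and the nonempty layers of piece $i$ will always form an interval $[0,h_i)$.
Define
\[
M_i(u)=\int_u^1\kappa_i(A_i(v))\,dv.
\]
The layers evolve independently of the thresholds, by the following two rules.

\begin{enumerate}
\item When request $q$ is processed, compute
\[
\Delta_i(u)=\kappa_i(A_i(u)\cup\{q\})-\kappa_i(A_i(u)),\qquad
F_i(u)=\int_0^u\Delta_i(v)\,dv,\qquad
\eta_q=\min_iF_i(1).
\]
Let $u_i(\xi)=\max\{u\in[0,1]:F_i(u)\le\xi\}$.
For every $i$, add $q$ to the layers $A_i(u)$ with $u<u_i(\eta_q)$.
\item Between arrivals, lower each positive $h_i$ continuously and empty the layers it passes.
The speed is chosen so that $M_i(0)$ decreases at rate $r_i$.
\end{enumerate}

The algorithm \emph{Layer-Timer} performs a full service whenever requests are pending and all $m$ layers $A_i(\Theta_i)$ are empty.
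Each $A_i$ is a step function with $O(N)$ steps, so polynomially many evaluations of $\kappa$ suffice.

We record three consequences of the rules.
First, $M_i(u)$ jumps by $(\eta_q-F_i(u))_+$ at request $q$, decreases at rate $r_i$ while positive, and vanishes exactly when $A_i(u)$ is empty.
Second, every request enters all layers of some piece.
Third, every request in $A_i(\Theta_i)$ is pending.

\subsection{Analysis}

We show that the prices $\eta_q$ sum to at most $\OPT$.
We then charge each batch to its requests and bound the expected charge of $q$ by $\rho_m\eta_q$.

\begin{lemma}\label{lem:dual}
For subadditive costs, $\sum_q\eta_q\le\OPT$.
\end{lemma}

\begin{proof}
Fix a block $[p,j]$ and a piece $i$.
From just before $p$ to just after $j$, a layer gains only requests of $[p,j]$.
Hence $M_i(0)$ has net increase at most $\kappa_i[p,j]$.
In this period it receives $\sum_{q=p}^j\eta_q$ and drains at most $r_i(a_j-a_p)$.
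Choosing the best $i$ gives
\[
\sum_{q=p}^j\eta_q\le\kappa[p,j]+f(a_j-a_p).
\]
Sum over an optimal partition into blocks and use Proposition~\ref{prop:W}.
\end{proof}

The next two lemmas are stated abstractly because we use each of them twice.

\begin{lemma}\label{lem:timers}
Consider $m$ nonnegative timers, initially zero.
Timer $i$ decreases at rate $r_i$ while positive, and no timer jumps by more than $z_q$ at request $q$.
Suppose that a full service is made whenever requests are pending and all timers are zero.
Let a batch $B$ have maximum wait $L>0$, and let $j$ be the largest index of a timer that is positive during this wait.
Then $f(L)\le b_j+\sum_{q\in B}z_q$.
\end{lemma}

\begin{proof}
The maximum of the timers is zero before the first request of $B$.
During the wait it decreases at rate at least $r_j$, and it jumps by at most $z_q$ at $q$.
So $r_jL\le\sum_{q\in B}z_q$, while $f(L)\le b_j+r_jL$.
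\end{proof}

\begin{lemma}\label{lem:charge}
Fix $\eta\ge0$ and nondecreasing functions $u_i:[0,\eta]\to[0,\infty]$.
Let $X_i,G_i\ge0$ be functions of $\Theta_i$ such that
\[
\Pr[X_i\le\xi]=\varphi_i(u_i(\xi))\quad(0\le\xi\le\eta),\qquad
\E\bigl[G_i\ind_{X_i\le\eta}\bigr]=\int_0^\eta\varphi_i'(u_i(\xi))\,d\xi.
\]
Let $z=\max_i(\eta-X_i)_+$.
Let $g=G_i$ for the largest $i$ with $X_i\le\eta$, and $g=0$ if there is none.
Then $\E[z+g]\le\rho_m\eta$.
\end{lemma}

\begin{proof}
Write $p_i(\xi)=\varphi_i(u_i(\xi))$.
By independence,
\[
\E[z]=\int_0^\eta\Pr[\min_iX_i\le\xi]\,d\xi=\int_0^\eta\sum_ip_i(\xi)\prod_{k>i}(1-p_k(\xi))\,d\xi.
\]
Since each $p_k$ is nondecreasing,
\[
\E[g]=\sum_i\E\bigl[G_i\ind_{X_i\le\eta}\bigr]\prod_{k>i}(1-p_k(\eta))
\le\int_0^\eta\sum_i\varphi_i'(u_i(\xi))\prod_{k>i}(1-p_k(\xi))\,d\xi.
\]
By~\eqref{eq:ode}, the sum of the two integrands is at most
\[
\sum_{i=1}^m\bigl(\rho_i-\rho_{i-1}(1-p_i)\bigr)\prod_{k>i}(1-p_k).
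\]
This telescopes to $\rho_m$, because $\rho_0=0$.
\end{proof}

\begin{theorem}\label{thm:rand}
Layer-Timer is $\rho_m$-competitive for submodular costs.
If $m=1$, subadditivity suffices.
\end{theorem}

\begin{proof}
For request $q$, take $\eta=\eta_q$, $X_i=F_i(\Theta_i)$, and $G_i=\Delta_i(\Theta_i)$.
The first hypothesis of Lemma~\ref{lem:charge} holds by the definition of $u_i$.
The second follows by substituting $\xi=F_i(u)$ in $\int_0^{u_i(\eta)}\Delta_i(u)\varphi_i'(u)\,du$, since $F_i(u_i(\eta))=\eta$.
Let $z_q$ and $g_q$ be the resulting variables.
Almost surely, $X_i\le\eta_q$ holds exactly when $q$ enters $A_i(\Theta_i)$.

Fix a batch $B$ with maximum wait $L$.
Apply Lemma~\ref{lem:timers} to the timers $M_i(\Theta_i)$, and let $j$ be as in that lemma.
For $q\in B$, the number $g_q$ is the marginal $\kappa_i$-cost of $q$, for some $i$, with respect to a subset of the pending set.
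By submodularity, it is at least the increase that $q$ causes in the $\kappa$-cost of the pending set.
The first request of $B$ to enter $A_j(\Theta_j)$ finds this layer empty and enters no $A_i(\Theta_i)$ with $i>j$.
Its $g_q$ therefore contains an additional $b_j$.
Consequently $\sum_{q\in B}g_q\ge\kappa(B)+b_j$, and
\[
\kappa(B)+f(L)\le\sum_{q\in B}(g_q+z_q).
\]
Lemmas~\ref{lem:charge} and~\ref{lem:dual} now give $\E[\ALG]\le\rho_m\sum_q\eta_q\le\rho_m\OPT$.

For $m=1$, the layer $A_1(\Theta_1)$ equals the pending set, so submodularity is not used.
\end{proof}

Without submodularity, we use the queues of Section~\ref{sec:det} instead.

\begin{theorem}\label{thm:rand-sub}
Perform a full service whenever requests are pending and $Q_i\le\Theta_ib_i$ for all $i$.
This algorithm is $(\rho_m+1)$-competitive for subadditive costs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:safe}, the service cost is at most $W$.
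For request $q$, with the queues evaluated just before $q$, take $\eta=y_q$ and
\[
X_i=(\Theta_ib_i-Q_i)_+,\qquad G_i=b_i\ind_{Q_i\le\Theta_ib_i},\qquad u_i(\xi)=(Q_i+\xi)/b_i,
\]
where $u_1\equiv\infty$.
These satisfy the hypotheses of Lemma~\ref{lem:charge}; let $z_q$ and $g_q$ be the resulting variables.
The timer $(Q_i-\Theta_ib_i)_+$ jumps by $(y_q-X_i)_+$, so Lemma~\ref{lem:timers} applies to every batch with positive wait.
Almost surely, the request of the batch that first makes timer $j$ positive has $g_q=b_j$.
Thus the total delay cost is at most $\sum_q(g_q+z_q)$, whose expectation is at most $\rho_mW$.
Finally, $W=\OPT$.
\end{proof}

Theorems~\ref{thm:det}, \ref{thm:rand}, and~\ref{thm:rand-sub}, together with Theorems~\ref{thm:lb-det} and~\ref{thm:lb-rand}, prove Theorem~\ref{thm:exact}.

\section{Extension to General Delay Functions}\label{sec:ext}

Now let $f$ be any delay function and let $\kappa$ be subadditive.
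The lengths $\ell_k$ are nondecreasing, the lengths and rates are powers of two, and $f(\ell_k/2)\le2^k<f(\ell_k)$.
We abbreviate $\Gamma=\Gamma(f)$.

\subsection{Algorithm Description}

The algorithm \emph{Permit-Timer} uses one threshold $\theta(\sigma)\in[1/4,1/2]$ for each rate $\sigma$.
Let $Y_k(t)$ be the weight arriving in $(t-\ell_k,t]$.
At each arrival time $t$, compute
\[
K(t)=\max\{k:Y_k(t)\ge\theta(\sigma_k)2^k\}.
\]
This maximum exists, and
\begin{equation}\label{eq:K}
c_q\le2^{K(a_q)}\le4W\qquad\text{for every request }q.
\end{equation}
For the lower bound, choose $k$ with $2^{k-1}<c_q\le2^k$.
Then~\eqref{eq:tight} gives $a_q-a_{p(q)}<\ell_k$, so $Y_k(a_q)\ge c_q>2^{k-1}$.
The upper bound follows from $Y_k\le W$.

A \emph{permit} $(t,k)$ has level $k$, price $2^k$, and rate $\sigma_k$.
It is \emph{valid} on $[t,t+\ell_k)$, and its \emph{window} is $(t-\ell_k,t]$.
If no permit of level at least $K(t)$ is valid at the arrival time $t$, the algorithm buys $(t,k)$ with $k=K(t)$.
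It then cancels all outstanding services and schedules full services at $t$, $t+\ell_k/2$, and $t+\ell_k$.

For accounting purposes, the last of these services precedes any arrivals at the same instant.
Such arrivals cause a new purchase, and the two simultaneous services can be merged at no extra cost.

\subsection{Analysis}

Let $\Pi$ be the total price of the permits bought.
We repeatedly use the fact that a permit bought while another is valid has a strictly higher level, and hence expires later.

\begin{lemma}\label{lem:price}
We have $\ALG\le W+6\Pi$.
\end{lemma}

\begin{proof}
Consider a batch $B$ whose service was scheduled by a permit of level $k$.
When a request of $B$ arrived, the highest valid permit was either this one or a lower one that it interrupted.
Hence the maximum wait is at most $\ell_k/2$, and $c_q\le2^k$ for all $q\in B$ by~\eqref{eq:K}.
By Lemma~\ref{lem:block}, the batch costs at most $y(B)+2\cdot2^k$.
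Each permit schedules three services.
\end{proof}

Call a permit $(t,k)$ \emph{small} if $2^k\le W/N$.
Call it a \emph{follower} if a permit of level at least $k+2$ expires in its window.
For each rate $\sigma$, scan the permits of that rate that are neither small nor followers, in nonincreasing order of level.
\emph{Select} a permit if its window is disjoint from those already selected for this rate.
Let $S_\sigma$ be the total selected price.
The next lemma is a Vitali-type covering bound.

\begin{lemma}\label{lem:select}
We have $\Pi\le2W+12\sum_\sigma S_\sigma$.
\end{lemma}

\begin{proof}
At most one permit is bought per arrival time, so small permits cost at most $W$.
Permits of level $k$ are bought at least $\ell_k$ apart.
The expiry of a level-$j$ permit therefore creates followers of total price at most $\sum_{k\le j-2}2^k=2^{j-1}$.
So followers cost at most $\Pi/2$.

Consider the remaining permits of rate $\sigma$.
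If one is bought while another is valid, it is at least twice as long.
The second halves of their validity intervals are thus pairwise disjoint.
Each of their windows meets a selected window $(t-\ell,t]$ that is at least as long, so its validity interval lies in $(t-\ell,t+2\ell)$.
Their total length is therefore at most six times the selected length.
Price equals $\sigma$ times length, so $\Pi\le W+\Pi/2+6\sum_\sigma S_\sigma$.
\end{proof}

The parameter $\Gamma$ enters through the following lemma.

\begin{lemma}\label{lem:D}
There are numbers $D_\sigma\ge0$, depending on the input but not on the thresholds, such that $S_\sigma\le D_\sigma$ and $\sum_\sigma D_\sigma\le32\gamma W$.
\end{lemma}

\begin{proof}
The window of a permit has weight at least a quarter of its price, so $S_\sigma\le4W$.
By~\eqref{eq:K}, selected permits have $W/N<2^k\le4W$, which leaves at most $\log_2N+3$ possible levels.
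This proves the lemma when $\gamma=\log_2(2N)$.

Now suppose $\gamma=\Gamma$, and ignore requests of weight zero.
Call $q$ \emph{$i$-light} if $a_q$ lies in some interval $(t-\ell_i,t]$ of weight less than $2^{i-1}$.
This holds for all large $i$ and fails for all small $i$.
Let $\beta(q)$ be the largest $i$ for which it fails, and put
\[
R(q)=\{\sigma_k: k\ge\beta(q),\ \sigma_i>\sigma_k/8\text{ for all }\beta(q)<i\le k\}.
\]
If $k>\beta(q)$ satisfies this condition, then $\sigma_k$ is $1$, $2$, or $4$ times $\min_{\beta(q)<i\le k}\sigma_i$.
By~\eqref{eq:gamma}, $|R(q)|\le3\Gamma+1\le4\Gamma$.

We claim that in the window of any purchased permit $(t,k)$, the requests with $\sigma_k\in R(q)$ have weight at least $2^k/8$.
Since $K(t)=k$, each request $q$ in the window is $i$-light for all $i>k$, so $\beta(q)\le k$.
Let $i<k$ be the largest level with $\sigma_i\le\sigma_k/8$.
If there is none, all requests in the window qualify.
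Otherwise, all those that are not $i$-light qualify, because they have $\beta(q)\ge i$.

Divide the window into $\ell_k/\ell_i$ cells of length $\ell_i$.
An interval witnessing $i$-lightness meets a cell in an initial or a final segment.
Hence two such intervals cover all $i$-light requests of the cell.
The $i$-light weight in the window is thus at most
\[
2^i\,\ell_k/\ell_i=\sigma_i\ell_k\le2^k/8.
\]
The window has weight at least $2^k/4$, and the claim follows.

Selected windows of one rate are disjoint, so we may take $D_\sigma=8\,y(\{q:\sigma\in R(q)\})$.
These numbers sum to at most $32\Gamma W$.
\end{proof}

We now randomize the thresholds.
Fix an integer $n\ge1$ and let $\theta_h=(1+h/n)/4$ for $0\le h\le n$.
Independently for each rate, draw $h_\sigma\in\{0,\dots,n\}$ with $\Pr[h_\sigma=h]=2^h/(2^{n+1}-1)$, and set $\theta(\sigma)=\theta_{h_\sigma}$.

\begin{lemma}\label{lem:geom}
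With these thresholds, $\E[\sum_\sigma S_\sigma]\le(16n+32\gamma2^{-n})W$.
\end{lemma}

\begin{proof}
Since $\Pr[h_\sigma=0]\le2^{-n}$, Lemma~\ref{lem:D} bounds the expected contribution of the rates with $h_\sigma=0$ by $32\gamma2^{-n}W$.

Say that $\sigma$ \emph{charges} $q$ if $h_\sigma\ge1$, request $q$ lies in the window of a selected permit $(t,k)$ of rate $\sigma$, and $Y_k(a_q)\ge\theta_{h_\sigma-1}2^k$.
The last condition holds once the cumulative weight in the window, up to and including $q$, reaches $\theta_{h_\sigma-1}2^k$.
The whole window has weight at least $\theta_{h_\sigma}2^k$, so its charged requests have weight at least $2^k/(4n)$.
It remains to show that each request is charged by at most four rates in expectation.

Fix $q$.
Let $K_\sigma(h)$ be the highest level $k$ of rate $\sigma$ with $Y_k(a_q)\ge\theta_h2^k$, or $-\infty$ if there is none.
These functions depend only on the input, and $K(a_q)=\max_\sigma K_\sigma(h_\sigma)$.
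Let $E_\sigma$ be the event that $K_\sigma(h_\sigma)$ is finite and at least $\max_{\sigma'\ne\sigma}K_{\sigma'}(h_{\sigma'})-1$.
It implies that $\sigma$ is the rate of level $K(a_q)$ or of level $K(a_q)-1$.
Hence $\sum_\sigma\Pr[E_\sigma]\le2$.

Suppose that $\sigma$ charges $q$ through $(t,k)$.
Then $K(a_q)\le k+1$.
Otherwise a permit of level at least $k+2$ would be valid at $a_q$ but not at $t$, making $(t,k)$ a follower.
Also $K_\sigma(h_\sigma-1)\ge k$.
So lowering $h_\sigma$ by one, with all other thresholds unchanged, gives an outcome in $E_\sigma$.
Since $\Pr[h_\sigma=h]=2\Pr[h_\sigma=h-1]$, the probability that $\sigma$ charges $q$ is at most $2\Pr[E_\sigma]$.
Summing over $\sigma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
With all thresholds equal to $1/2$, Proposition~\ref{prop:W} and Lemmas~\ref{lem:price}--\ref{lem:D} give $\ALG=O(\gamma)\OPT$.
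With random thresholds, Lemma~\ref{lem:geom} gives $\E[\ALG]=O(n+\gamma2^{-n})\OPT$.

The analysis uses $N$ only as a bound on the number of arrival times.
Run fresh copies of the randomized algorithm in phases, with $n=1,2,4,\dots$.
If $2^n\ge\Gamma$, the phase never ends.
Otherwise, it ends with an immediate full service at its $2^{2^n}$-th arrival time, which can only shorten its last wait.
The optimum of a phase is at most $\OPT$, so the phase has expected cost $O(n)\OPT$.
A phase with $n>1$ is reached only if $2^{n/2}<\gamma$.
Summing the geometric series proves~(i).

Part~(ii) follows from~(i) and Theorem~\ref{thm:lb-gamma}.

For~(iii), we check that an $m$-piece function has $\Gamma(f)\le3m$.
Let $f(x)=2^k$, with piece $i$ attaining the minimum at $x$.
Then $x<\ell_k\le2x$ and $2^k>b_i$.
If $2^k\ge2b_i$, then $\sigma_k\in[r_i/2,2r_i)$, which allows two values.
At most one other level belongs to piece $i$.
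So there are at most $3m$ different rates.
The lower bounds in~(iii) now follow from Theorem~\ref{thm:lb-rand} with $m=\lfloor G/3\rfloor$, and from Theorem~\ref{thm:lb-loglog}.
\end{proof}

\section{Conclusion}\label{sec:concl}

For $m$-piece delay functions, the optimal ratios on trees are $2m$ and $\rho_m$, the same as at one node.
For general delay functions, $\Gamma(f)$ determines the deterministic ratio up to a constant factor.

Three questions are not settled here.
For subadditive costs and $m\ge2$, we know only that the randomized ratio lies in $[\rho_m,\rho_m+1]$.
The bound $O(\log(2\Gamma))$ is optimal in the worst case over $f$, but we do not determine the randomized ratio of each individual function.
Finally, our results do not cover batch delays that depend on more than the oldest request.

\appendix
\section{Deterministic and Randomized Lower Bounds}\label{app:lower}

All requests in this appendix lie at one node of cost $c>0$.
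A batch with maximum wait $x$ costs $g(x)=c+f(x)$.
Scaling $g$ shows that the value of $c$ is immaterial in Theorems~\ref{thm:lb-det} and~\ref{thm:lb-rand}.

We may assume that an online algorithm uses only full services.
To see this, simulate it, and clear everything whenever it serves our oldest pending request.
Each of our services is then matched with a distinct one of at least the same cost.

\subsection{Deterministic lower bounds}

Both adversaries release a new request just after each service, as in~\cite{dooly,meyerson}.
Every online batch is then a single request.

\begin{theorem}\label{thm:lb-det}
For every $\varepsilon>0$, there is an $m$-piece function for which no deterministic algorithm is $(2m-\varepsilon)$-competitive.
\end{theorem}

\begin{proof}
For $\Lambda>1$, let $B_i=\Lambda^{i-1}$, $r_i=\Lambda^{1-i}$, and $g(x)=\min_i(B_i+r_ix)$.
Let $d_1,\dots,d_{N-1}$ be the gaps between arrivals.
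Since $g$ is continuous, the adversary can ensure $\sum_sg(d_s)\le\ALG+1$.
For each $i$, cutting at the gaps with $r_id_s>B_i$ shows that
\[
\OPT\le B_i+\sum_s\min\{B_i,r_id_s\}.
\]
If piece $j$ attains $g(d)$, then
\[
\sum_i\min\{B_i,r_id\}\le\min\{B_j,r_jd\}+\sum_{i<j}B_i+\sum_{i>j}r_id
\le\Bigl(\frac12+\frac1{\Lambda-1}\Bigr)g(d).
\]
Summing over $i$ gives $m\OPT\le\sum_iB_i+(\frac12+\frac1{\Lambda-1})(\ALG+1)$.
As $\ALG\ge N$, it suffices to take $\Lambda$ large and then $N$ large.
\end{proof}

\begin{theorem}\label{thm:lb-gamma}
For every delay function and every positive integer $n\le\Gamma(f)$, there is a node cost for which every deterministic algorithm has ratio at least $n/28$.
For $f(x)=x^p$ with fixed $0<p<1$, the ratio is $\Omega(\log N)$.
\end{theorem}

\begin{proof}
Choose levels $k_1<\dots<k_n$ such that $\sigma_{k_h}<\sigma_i$ whenever $k_1\le i<k_h$.
Put $c=2^{k_1}$ and release $2^{k_n-k_1}$ requests, so that $\ALG\ge2^{k_n}$.
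We may assume $\ALG<\infty$.
If a request waits $x$, let $i\ge k_1$ be the least level with $x<\ell_i$.
Its service costs at least $2^{i-1}$.
Release the next request with a gap $d\in(x,\ell_i)$.
The rates $\sigma_{k_h}$ with $k_h>i$ are distinct powers of two below $\sigma_i$, so
\[
\sum_h\min\{2^{k_h},\sigma_{k_h}d\}\le\sum_{k_h\le i}2^{k_h}+\sum_{k_h>i}\sigma_{k_h}\ell_i\le3\cdot2^i\le6g(x).
\]
For $k=k_h$, group the requests by a randomly shifted grid with cells of length $\ell_k/2$.
Each nonempty cell costs at most $2\cdot2^k$, and a gap $d$ is cut with probability $\min\{1,2d/\ell_k\}$.
Thus $\OPT\le2\cdot2^k+4\sum_d\min\{2^k,\sigma_kd\}$.
Summing over $h$ yields
\[
n\OPT\le4\cdot2^{k_n}+24\ALG\le28\ALG.
\]
For $f(x)=x^p$, we have $\sigma_k=\Theta(2^{-k(1/p-1)})$.
We can then take $k_1=0$ and $k_n=O(n)$, which uses $2^{O(n)}$ requests.
\end{proof}

\subsection{Randomized lower bounds}

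By Yao's principle, it suffices to give a finitely supported input distribution that is hard for every deterministic algorithm.

\begin{theorem}\label{thm:lb-rand}
For every $a<\rho_m$, there are a node cost, a function~\eqref{eq:pieces} with at most $m$ pieces, and a finitely supported distribution such that $\E[\OPT]=1$ and $\E[\ALG]\ge a$ for every deterministic algorithm.
\end{theorem}

\begin{proof}
For $m=1$, this statement is proved in~\cite[Appendix~A.2]{source}, up to scaling.
Suppose that it holds for $m-1$ with some $a>1$ and batch cost $g$, and with all arrivals in $(0,T]$.
We construct distributions whose ratios approach $a+(a-1)/(e^{a-1}-1)$.
Letting $a$ tend to $\rho_{m-1}$ and rescaling then completes the induction.

\emph{Construction.}
Choose an integer $n>g(T)$, and put $S=n-g(T)$ and $M=\lceil S/a\rceil+1$.
Choose $L$ with $g(L)\ge n+1$.
Let $0<r\le1/L$ be smaller than all slopes of $g$.
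The new batch cost is
\[
\hat g(x)=\min\{g(x),n+rx\}.
\]
It equals $g(x)$ for $x\le T$, and $n+rx$ for $x\ge L$.
A \emph{slot} is a period of length $T+L$ whose first $T$ time units carry an independent copy of the old distribution.

The input is driven by a walk on $\{0,\dots,n\}$, which begins by stepping up from $0$.
At an interior point, it steps up with probability $S/(S+a)$ if its last step was up, and with probability $1/(S+a)$ if its last step was down.
Otherwise it steps down, and it always steps down from $n$.
It stops on returning to $0$, or after $H$ steps.
An up step that reaches $n$ is a \emph{peak}, and produces $M$ slots.
Any other up step produces one slot.
A down step produces an idle period of length $1/r$.
Let $U$ count all up steps, and let $V$ count the peaks.

\emph{Offline cost.}
If there is a peak, serve everything through the last peak as one batch.
Up to that point, the up steps outnumber the down steps by $n$.
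This batch therefore costs at most the number of those up steps plus $rHM(T+L)$.
Serve each remaining copy optimally, at expected cost at most $1$.
Hence
\begin{equation}\label{eq:lb-opt}
\E[\OPT]\le\E[U]+rHM(T+L).
\end{equation}

\emph{Online cost.}
We may tell the algorithm the direction of each step when that step begins.
A batch still pending at the end of a slot waits some time $x\ge L$ and costs $n+rx$.
Charge $n$ to the slot in which it began, and $1$ to each down step at whose end it is pending.
Charge every other batch in full to its own slot.
The total charge is at most $\ALG$.

Condition on the past, and consider a slot entered with nothing pending.
Following the algorithm for time $T$ and then clearing everything is an online algorithm for the old problem.
Its expected cost is at least $a$, and its last batch costs at most $g(T)=n-S$.
The expected charge of the slot is therefore at least
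\begin{equation}\label{eq:slot}
a+S\Pr[\text{a request is pending at the end of the slot}].
\end{equation}
For a peak entered with nothing pending, let $\pi$ be the probability that one of its first $M-1$ slots ends with a pending request.
By~\eqref{eq:slot}, its expected charge is at least $a+(M-1)a(1-\pi)+S\pi\ge a+S$.

Let $s_t$ indicate that a request is pending after step $t$, with $s_0=0$.
In conditional expectation, the charge of step $t$ is at least
\[
\begin{cases}
a+Ss_t-(S+a)s_{t-1}&\text{for an up step that is not a peak},\\
a+S-(S+a)s_{t-1}&\text{for a peak},\\
s_t&\text{for a down step}.
\end{cases}
\]
(The first two bounds are trivial when $s_{t-1}=1$.)
The coefficient of $s_t$ in step $t$ is $S$, $0$, or $1$, respectively.
Given the history through step $t$, the probability of a following up step is at most this coefficient divided by $S+a$.
The terms containing $s_t$ thus have nonnegative expected sum, and
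\begin{equation}\label{eq:lb-alg}
\E[\ALG]\ge a\,\E[U]+S\,\E[V].
\end{equation}

\emph{The limit.}
For the untruncated walk, let $v_h<\infty$ be the expected number of up steps into $h$.
It equals the expected number of down steps out of $h$.
Therefore $v_1=1$ and $v_{h+1}=(Sv_h+v_{h+1})/(S+a)$ for $1\le h<n$.
So $v_h=\lambda^{h-1}$, where $\lambda=S/(S+a-1)$.
Let $r\to0$ and then $H\to\infty$.
By monotone convergence, the ratio of the bounds~\eqref{eq:lb-alg} and~\eqref{eq:lb-opt} tends to
\[
a+\frac{S(1-\lambda)\lambda^{n-1}}{1-\lambda^n}.
\]
As $n\to\infty$, we have $S(1-\lambda)\to a-1$ and $\lambda^n\to e^{-(a-1)}$.
The limit is $a+(a-1)/(e^{a-1}-1)$, as required.
\end{proof}

The last bound adapts the geometric input distribution of~\cite{meyerson} to algorithms that need not announce how long they will wait.

\begin{theorem}\label{thm:lb-loglog}
For $c=1$ and $f(x)=\log_2(1+x)$, every randomized algorithm has ratio $\Omega(\log\log N)$ on inputs with at most $N$ requests.
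\end{theorem}

\begin{proof}
Let $T_k=2^{2^{k+1}}$, and let $I_0$ be one request at time zero.
The input $I_k$ consists of $\min\{G,k+1\}$ independent copies of $I_{k-1}$, started $2T_{k-1}$ apart, where $\Pr[G=j]=2^{-j}$ for $j\ge1$.
It lies in $[0,T_k]$.
We say that the gaps between these copies have \emph{rank} $k$; their length is at least $T_{k-1}$.
The input $I_K$ has at most $(K+1)!$ requests, and their expected number is $\prod_{k=1}^K(2-2^{-k})\ge2^{K-1}$.

Call the first request of an online batch a \emph{leader} of rank $0$.
Call a later request of the batch a leader of rank $k$ if its preceding gap has rank $k$, larger than that of all earlier gaps in the batch.
This status is determined when the request arrives.
Every request lies in the same copy of $I_k$ as the latest leader, where $k$ is that leader's rank.
Given the history through a leader of rank $k$, the expected number of requests from it to the end of this copy is at most $1+\sum_{i=1}^k2^{i-1}=2^k$.
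The leaders of a batch have distinct ranks, and a batch with a leader of rank $k$ costs at least $2^k$.
So the expected number of requests is at most $2\E[\ALG]$, and $\E[\ALG]\ge2^{K-2}$.

One batch serves $I_k$ at cost at most $4\cdot2^k$.
Put $x_k=\E[\OPT(I_k)]/(4\cdot2^k)$, so that $x_0\le1$.
Conditioning on $G$ and using the better of one batch and separate copies gives
\[
x_k\le\E\min\{1,Gx_{k-1}/2\}\le x_{k-1}-\Pr[G\ge4/x_{k-1}]\le x_{k-1}-2^{-4/x_{k-1}}.
\]
Let $K\ge2$.
If $x_K>4/\log_2K$, each of the $K$ decrements would exceed $1/K$, which is impossible.
Hence $\E[\ALG]/\E[\OPT]\ge(\log_2K)/64$.
Take the largest $K$ with $(K+1)!\le N$.
\end{proof}

\end{document}
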